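# Non-uniqueness in hyperbolic random connection models without scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickson proved that marked random connection models on hyperbolic space have a phase with infinitely many infinite clusters, provided the adjacency function is stretched by a sufficiently large parameter. We remove the stretching. For every isometry-invariant adjacency function and every mark distribution, either $\lambda_c<\lambda_u$ or $\lambda_c=\lambda_u=0$. The first alternative holds whenever the adjacency operator is bounded on $L^2$. When $\lambda_c>0$, we bound the gap from below in terms of $\lambda_c$ and the space alone. We also prove mean-field critical exponents in every dimension, without stretching. These results hold on every symmetric space of non-compact type. Finally, the hyperbolic Boolean model has $\lambda_c<\lambda_u$ if and only if its balls have finite expected volume.

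## 1. Introduction

### 1.1 The model

Let $X$ be a Riemannian symmetric space of non-compact type, with base point $o$ and volume $dx$. The main case is $X=\mathbb H^d$, $d\ge2$, and the reader may assume this throughout. Let $(\mathcal E,\mathcal P)$ be a standard Borel probability space of marks, and give $\mathbb X=X\times\mathcal E$ the product measure $du$.

An *adjacency function* is a symmetric measurable function $\varphi:\mathbb X^2\to[0,1]$ that is not a.e. zero and is invariant under all isometries of $X$. On $\mathbb H^d$ it has the form $\varphi(\operatorname{dist}(x,y);a,b)$. The *random connection model* $\xi$ has as its vertices a Poisson process $\eta$ of intensity $\lambda\,du$. Each pair $u,v$ is joined independently with probability $\varphi(u,v)$.

We write $\xi^{u_1,\dots,u_n}$ for the model with the indicated vertices added, and $\mathscr C(u)$ for the cluster of $u$ in $\xi^u$. Set
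$$\tau_\lambda(u,v)=\mathbb P_\lambda(u\leftrightarrow v\text{ in }\xi^{u,v}),\qquad D(a,b)=\int_X\varphi((o,a),(y,b))\,dy,$$
$$\chi_\lambda(a)=\mathbb E_\lambda|\mathscr C(o,a)|,\qquad \theta_\lambda(a)=\mathbb P_\lambda(|\mathscr C(o,a)|=\infty).$$
A bar, as in $\bar\chi_\lambda$, denotes the $\mathcal P$-average. Let $T_\lambda$ and $\Phi=T_0$ be the integral operators with kernels $\tau_\lambda$ and $\varphi$. All operator norms are $L^2\to L^2$ norms. The thresholds are
$$\lambda_c=\inf\{\lambda>0:\bar\theta_\lambda>0\},\qquad \lambda_{2\to2}=\inf\{\lambda>0:\|T_\lambda\|=\infty\},$$
$$\lambda_u=\inf\{\lambda>0:\mathbb P_\lambda(\text{exactly one infinite cluster})>0\}.$$

### 1.2 Previous results

- Tykesson [Ty] proved $\lambda_c<\lambda_u$ for the Boolean model with a fixed radius. His result covers every radius when $d=2$, and sufficiently large radii when $d\ge3$.
- Dickson [Di] proved $\lambda_c<\lambda_u$ for marked models on $\mathbb H^d$ with a stretched adjacency function $\varphi_L$, for sufficiently large $L$. He assumes an integrability condition, together with either finitely many marks (Assumption F) or volume-linear stretching (Assumption S). Under further conditions, again for large $L$, he obtains mean-field exponents. His only non-uniqueness result without stretching concerns models with infinite degrees, for which $\lambda_c=0$.
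- Dickson and Heydenreich [DH] proved mean-field exponents without stretching for unmarked models on $\mathbb H^2$ and $\mathbb H^3$. They leave $d\ge4$ open and do not prove non-uniqueness.
- For Bernoulli bond percolation, Hutchcroft [H2] proved $p_c<p_{2\to2}\le p_u$ on nonamenable hyperbolic quasi-transitive graphs. A recent OpenAI preprint [OA] extends this to all nonamenable quasi-transitive graphs. These theorems concern a fixed graph with bounded degrees and finitely many vertex types. They do not cover the present model, and we do not use them.

### 1.3 New results

**Theorem 1.** *Every adjacency function has $\lambda_c<\infty$. Moreover:*

*(a) $\lambda_c<\lambda_{2\to2}$ if and only if $\|\Phi\|<\infty$. In that case*
$$\lambda_c<\lambda_{2\to2}\le\lambda_u,$$
*and for each $\lambda\in(\lambda_c,\lambda_{2\to2})$ there are almost surely infinitely many infinite clusters.*

*(b) If $\lambda_c>0$, then $\|\Phi\|<\infty$ holds automatically, and with $\Lambda=\min(\lambda_c,1)$,*
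$$\lambda_u-\lambda_c\ \ge\ \lambda_{2\to2}-\lambda_c\ \ge\ \frac{c\sqrt\Lambda}{\log^m(e/\Lambda)}.$$
*The constants $c>0$ and $m$ depend only on $X$, and $m=1$ for $\mathbb H^d$.*

*In particular, $\lambda_c=\lambda_u$ only if both are zero.*

Dickson's integrability conditions imply $\|\Phi_L\|<\infty$ (see Section 8). His conclusion therefore holds for every $L>0$ under Assumption S. Under Assumption F it holds for every $L$ at which his integral is finite. To my knowledge, Theorem 1 is new even for the Boolean model with a small fixed radius in $\mathbb H^3$.

**Theorem 2.** *Suppose $D$ is essentially bounded. Then $0<\lambda_c<\infty$, the function $\chi_\lambda$ is essentially bounded for every $\lambda<\lambda_c$, and the triangle diagram $\tau_{\lambda_c}^{*3}$ is essentially bounded. Uniformly in $p\in[1,\infty]$,*
$$\|\chi_\lambda\|_p\asymp(\lambda_c-\lambda)^{-1}\quad(\lambda\uparrow\lambda_c),\qquad \|\theta_\lambda\|_p\asymp\lambda-\lambda_c\quad(\lambda\downarrow\lambda_c),$$
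$$\big\|\mathbb P_{\lambda_c}(|\mathscr C(o,\cdot)|\ge n)\big\|_p\asymp n^{-1/2}.$$
*If some iterated kernel $D^{(k)}$ is a.e. bounded below by a positive constant, the last estimate holds uniformly for almost every mark.*

Thus $\gamma=\beta=1$ and $\delta=2$. Without marks, the only hypothesis is that $\varphi$ is integrable. The irreducibility condition of [Di] implies the last hypothesis, by the symmetry of $D$.

Our third result concerns the two families of examples in [Di]. The *Boolean model* has positive radii as marks, and $\varphi(r;a,b)=\mathbf 1\{r<a+b\}$. The *weight-dependent model* has uniform marks in $(0,1)$, a non-increasing profile $\rho$, and
$$\varphi(r;a,b)=\rho\big(V^{-1}(V(r)/\kappa(a,b))\big),\qquad V(r)=\int_0^r\sinh^{d-1}t\,dt.$$
For $\zeta>0$, the product, strong, sum, preferential attachment and weak kernels $\kappa$ are, respectively,
$$(ab)^{-\zeta},\quad (a\wedge b)^{-\zeta},\quad a^{-\zeta}+b^{-\zeta},\quad (a\vee b)^{\zeta-1}(a\wedge b)^{-\zeta},\quad (a\vee b)^{-1-\zeta}.$$

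**Theorem 3.** *Let $X=\mathbb H^d$.*

*(a) The Boolean model with random radius $R$ has $\lambda_c<\lambda_u$ if and only if $\mathbb Ee^{(d-1)R}<\infty$.*

*(b) Suppose $\int_0^\infty\rho(r)re^{(d-1)r/2}dr<\infty$. For all five kernels, $\lambda_c<\lambda_u$ when $\zeta<1$. For the first four, $\lambda_u=0$ when $\zeta\ge1$.*

For unbounded radii, [Di] requires $\mathbb E[R^2e^{(d-1)R}]<\infty$ and large $L$. It treats the first three kernels for $\zeta<1/2$ and large $L$, and does not cover the last two. We do not determine in general whether $\lambda_u>0$ when $\|\Phi\|=\infty$.

### 1.4 Method

The main step, Proposition 7, gives a bound on $T_{\lambda_c}$ that depends on the model only through $\lambda_c$. We count chains of vertices in a single cluster that move steadily away from a point at infinity. Positive correlations bound the expected count from below by a power of a symmetric operator on the marks. For the upper bound, such a chain is almost determined by its last point. Comparing exponential growth rates removes all constants that depend on the model.

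The threshold $\lambda_{2\to2}$ and the sprinkling argument come from [H2]. The idea of comparing chained connections with a finite susceptibility comes from [H1], and the use of a height function is inspired by [H3]. Other sources are credited where they are used.

## 2. Standard tools

We use the Mecke formula and the following facts, none of which involves the geometry of $X$. See [LP, HHLM, CL1].

**FKG.** Square-integrable functions of $\xi^{u_1,\dots,u_n}$ that increase when vertices or edges are added are positively correlated. This follows from Harris's inequality given $\eta$, followed by the Poisson version [LP, Theorem 20.4].

**BK.** Let $A_1,\dots,A_k$ be the events that $k$ distinct pairs of added points are joined by paths with interior vertices in $\eta$. The interior of each path may be restricted to a prescribed region or colour class. The probability that the events hold with paths having disjoint interiors is at most $\prod_i\mathbb P(A_i)$.

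To see this in our generality, first restrict to a bounded region. Realise $\eta$ as a $p$-thinning of a process of intensity $\lambda/p$. Apply the site BK inequality conditionally on the graph on the larger process. The resulting bound is the probability that each $A_i$ holds in the $i$th of $k$ independent thinnings. As $p\to0$, these thinnings converge in total variation to independent Poisson processes, which gives the product.

**Exploration.** For finite $F\subset\mathbb X$, put $q_F(z)=\prod_{w\in F}(1-\varphi(w,z))$. Suppose that, in exploring $\mathscr C(u)$, we have revealed exactly the neighbours of the vertices of $F$. Then the undiscovered vertices form a Poisson process of intensity $\lambda q_F(z)\,dz$. The unexamined edges remain independent, with their original probabilities. This is repeated Poisson thinning; see [CL1, Section 7].

**Ergodicity.** The restrictions of $\xi$ to disjoint regions are independent, so isometry-invariant events have probability 0 or 1. In particular, the number of infinite clusters is a.s. constant.

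Write $*$ for composition of kernels. Obtain intensity $\lambda+\varepsilon$ by adding new points to intensity $\lambda\ge0$. Cut a simple path at all its new points, or only at the first. Mecke and BK then give, respectively,
$$\tau_{\lambda+\varepsilon}\le\sum_{k\ge0}\varepsilon^k\tau_\lambda^{*(k+1)},\tag{1}$$
$$\tau_{\lambda+\varepsilon}\le\tau_\lambda+\varepsilon\,\tau_\lambda*\tau_{\lambda+\varepsilon}.\tag{2}$$

Any two points of $X$ are exchanged by the geodesic symmetry at their midpoint. Hence $\tau_\lambda((x,a),(y,b))$ is symmetric in $x,y$, and separately in $a,b$.

## 3. Geometry

Let $G$ be the identity component of the isometry group of $X$, and let $K_x$ be the stabiliser of $x$ in $G$. In Sections 3–6, constants $c,C$ depend only on $X$.

**Lemma 4.** *There are a $G$-invariant metric $\ell$ comparable to the Riemannian distance, a function $h:X\to\mathbb R$, and constants $m_1,m_2,A\ge0$ with the following properties.*

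*(G1) An $\ell$-ball of radius $r$ has volume at most $C(1+r)^{m_1}e^r$.*

*(G2) $|h(x)-h(y)|\le\ell(x,y)$.*

*(G3) Given $x,y$, let $k$ be Haar distributed in $K_x$. Put $\Delta=h(ky)-h(x)$ and $\ell=\ell(x,y)$. Then*
$$\mathbb Ee^{-\Delta}=1,\qquad \mathbb Ee^{-\Delta/2}\le C(1+\ell)^{m_2}e^{-\ell/2},\qquad \mathbb P(\Delta\ge\ell-A)\ge c.$$

*For $\mathbb H^d$ one can take $m_1=0$ and $m_2=1$.*

*Proof for $\mathbb H^d$.* In the upper half-space model, put $\ell=(d-1)\operatorname{dist}$ and $h(z,t)=-(d-1)\log t$. Then (G1) and (G2) are immediate. The function $e^{-h}=t^{d-1}$ is harmonic, so $\mathbb Ee^{-\Delta}=1$.

Let $r=\operatorname{dist}(x,y)$, and let $\vartheta$ be the angle at $x$ between the upward vertical and the geodesic to $ky$. Its density is proportional to $\sin^{d-2}\vartheta$, and
$$e^{\Delta/(d-1)}=e^{-r}\cos^2(\vartheta/2)+e^r\sin^2(\vartheta/2)\ge ce^r(e^{-r}+\vartheta)^2.$$
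Therefore
$$\mathbb Ee^{-\Delta/2}\le Ce^{-\ell/2}\int_0^\pi\frac{d\vartheta}{e^{-r}+\vartheta}\le C(1+\ell)e^{-\ell/2}.$$
Finally, $\vartheta\ge\pi/2$ has probability $1/2$ and implies $\Delta\ge\ell-(d-1)\log2$.

*Proof in general.* Take an Iwasawa decomposition $G=N\exp(\mathfrak a)K$ with $K=K_o$. Let $2\rho_0$ be the sum of the positive roots with multiplicity. Define $h(n\exp(H)o)=-2\rho_0(H)$ for $H\in\mathfrak a$. Define $\ell(go,g\exp(H)o)=2\rho_0(H)$ for $H$ in the closed positive chamber. On that chamber $2\rho_0(H)\asymp|H|$. The Jacobian of polar coordinates is at most $Ce^{2\rho_0(H)}$, which gives (G1).

Let $\pi$ be the $(\dim N)$th exterior power of the adjoint representation. Use the standard inner product, for which $K$ acts orthogonally and $\exp\mathfrak a$ acts symmetrically. Let $\omega$ and $\omega^-$ be unit vectors spanning the top exterior powers of the sums of the positive and of the negative root spaces. Then
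$$e^{h(go)}=|\pi(g^{-1})\omega|,\qquad e^{\ell(go,g'o)}=\|\pi(g^{-1}g')\|=\|\pi(g'^{-1}g)\|.$$
These identities show that $\ell$ is a metric and prove (G2).

The group $N\exp\mathfrak a$ is transitive and changes $h$ by additive constants. So in (G3) we may take $x=o$ and $y=\exp(H)o$, with $H$ in the closed positive chamber. The two expectations are spherical functions [He, Chapter IV, Theorem 4.3]. The first is the constant 1. The second is Harish-Chandra's function $\Xi$, which satisfies $\Xi(\exp H)\le C(1+|H|)^{m_2}e^{-\rho_0(H)}$ [GV, Section 4.6]. Finally,
$$e^\Delta=|\pi(\exp(-H))\pi(k^{-1})\omega|\ge e^{\ell}\,|\langle\pi(k^{-1})\omega,\omega^-\rangle|.$$
The last factor is continuous in $k$, does not depend on $H$, and equals 1 at a representative of the longest Weyl element. It therefore exceeds $1/2$ with a fixed positive probability. ∎

We apply (G3) by averaging over $K_x$. If $\psi\ge0$ is a $G$-invariant kernel on $X$ and $f\ge0$, then
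$$\int\psi(x,y)f(h(y)-h(x))\,dy=\int\psi(x,y)\,\mathbb Ef(\Delta)\,dy.\tag{3}$$

The next bound goes back to Herz [Hz]. On $\mathbb H^d$ it is the spherical transform bound of [Di].

**Lemma 5.** *For $\lambda\ge0$, define a kernel on $\mathcal E$ by*
$$\tilde\tau_\lambda(a,b)=\int\tau_\lambda((o,a),(y,b))\,(1+\ell(o,y))^{m_2}e^{-\ell(o,y)/2}\,dy.$$
*Then $\|T_\lambda\|\le C\|\tilde\tau_\lambda\|$, where the right side is the operator norm on $L^2(\mathcal E)$.*

*Proof.* Fix $a,b$. Apply the Schur test, with test function $e^{-h/2}$, to the symmetric kernel $(x,y)\mapsto\tau_\lambda((x,a),(y,b))$. By (3) and (G3), its norm on $L^2(X)$ is at most $C\tilde\tau_\lambda(a,b)$. So for $f,g\ge0$,
$$\langle f,T_\lambda g\rangle\le C\iint\tilde\tau_\lambda(a,b)\|f(\cdot,a)\|_2\|g(\cdot,b)\|_2\,\mathcal P(da)\mathcal P(db)\le C\|\tilde\tau_\lambda\|\|f\|_2\|g\|_2.\qquad∎$$

## 4. Finite susceptibility below $\lambda_c$

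The next lemma is a version of Vanneuville's stochastic comparison argument [Va]. For related results on Euclidean models, see [CD, CL2, Hi]. We include a proof because we need it for arbitrary marks, with no irreducibility assumption.

**Lemma 6.** *Suppose $D\le M$. If $0<\lambda'<\lambda(1-\lambda M\bar\theta_\lambda)$, then $\chi_{\lambda'}$ is bounded. Consequently, $\chi_\lambda$ is bounded for $\lambda<\lambda_c$, and $\bar\theta_\lambda\ge(\lambda-\lambda_c)/(M\lambda^2)$ for $\lambda>\lambda_c$.*

*Proof.* For $s>0$, put $\mu_s(a)=1-\mathbb E_\lambda e^{-s|\mathscr C(o,a)|}$. The cluster $\mathscr C(u)$ consists of $u$ and the clusters in $\xi$ of its neighbours. Subadditivity of $t\mapsto1-e^{-st}$ and Mecke give $\mu_s\le s+\lambda M\bar\mu_s$. As $s\downarrow0$ we have $\bar\mu_s\to\bar\theta_\lambda$. So we can fix $s>0$ with
$$\mathbb E_\lambda e^{-s|\mathscr C(u)|}\ge\lambda'/\lambda\quad\text{for all }u.\tag{4}$$

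Let $Z_n$ be the set of vertices at graph distance $n$ from $u$. Condition on $Z_0,\dots,Z_n$. At intensity $t$, the set $Z_{n+1}$ is Poisson with finite intensity $t\,q_{Z_{<n}}(1-q_{Z_n})\,dz$. The remaining vertices form an independent Poisson process of intensity $t\,q_{Z_{\le n}}\,dz$.

Regard $J_n=\mathbb E_\lambda[e^{-s|\mathscr C(u)|}\mid Z_0,\dots,Z_n]$ as a function of the history. Then
$$J_{n+1}=e^{-s|Z_{\le n}|}H(Z_{n+1}),\qquad H(F)=\mathbb E\exp\Big(-s\Big|\bigcup_{z\in F}\mathscr C'(z)\Big|\Big).$$
Here $\mathscr C'(z)$ is the cluster of $z$ when it is added to the model on the remaining vertices, with $t=\lambda$.

The function $H$ is decreasing. By FKG and (4), $H(F\cup\{z\})\ge(\lambda'/\lambda)H(F)$. Thus $(\lambda'/\lambda)^{|F|}\le H(F)\le1$, and $\hat H(F)=(\lambda/\lambda')^{|F|}H(F)$ is increasing.

The conditional law of $Z_{n+1}$ at intensity $\lambda$ has density proportional to $(\lambda/\lambda')^{|F|}$ with respect to its law at $\lambda'$. Taking expectations over $Z_{n+1}$, FKG and then Jensen's inequality give
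$$\mathbb E_{\lambda'}\log H\ \ge\ \frac{\mathbb E_{\lambda'}[\hat H\log H]}{\mathbb E_{\lambda'}\hat H}\ =\ \frac{\mathbb E_\lambda[H\log H]}{\mathbb E_\lambda H}\ \ge\ \log\mathbb E_\lambda H.$$
Hence $\log J_n$ is a submartingale under $\mathbb P_{\lambda'}$. Since $J_n\le e^{-s|Z_{\le n}|}$,
$$s\,\mathbb E_{\lambda'}|Z_{\le n}|\le-\log J_0\le\log(\lambda/\lambda').$$
Letting $n\to\infty$ proves the first claim. The consequences follow because $\bar\theta_\lambda=0$ below $\lambda_c$, and because boundedness of $\chi_{\lambda'}$ forces $\lambda'\le\lambda_c$. ∎

## 5. A universal bound up to criticality

For an integer $j\ge0$, define
$$S_j(a,b)=\int_{j\le\ell(o,y)<j+1}\tau_\lambda((o,a),(y,b))\,dy.$$
This is a bounded, symmetric, non-negative kernel on $\mathcal E$.

**Proposition 7.** *Let $\varphi$ be any adjacency function, and let $\lambda\in(0,\infty)$ satisfy $\lambda\le\lambda_c$. Put $\Lambda=\min(\lambda,1)$. Then, for all $j\ge0$,*
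$$\|S_j\|\le C(1+j)^{m_1}\min\{e^j,\ \Lambda^{-2/3}e^{j/3}\}.\tag{5}$$
*Consequently,*
$$\|T_\lambda\|\le C\Lambda^{-1/2}\log^{m_1+m_2}(e/\Lambda).\tag{6}$$

*Proof.* **Reductions.** Paths are finite. So $\tau_\lambda$ is the increasing limit of the two-point functions with intensity $\lambda'\uparrow\lambda$ and adjacency function $\varphi\mathbf 1\{\operatorname{dist}\le R\}$, $R\uparrow\infty$. Norms of non-negative kernels pass to increasing limits. Truncation makes $D$ bounded and does not decrease $\lambda_c$. By Lemma 6, it suffices to prove (5) when $\bar\chi_\lambda<\infty$.

Let $B_x$ be the $\ell$-ball of volume 1 centred at $x$, and let $r_0$ be its radius. The first bound in (5) follows from $\tau_\lambda\le1$ and (G1). It implies the second for bounded $j$, so we may assume $j>A+4r_0$.

Write $x\to y$ if
$$j\le\ell(x,y)<j+1\quad\text{and}\quad h(y)-h(x)\ge j-A.$$
Let $W_n$ count the sequences $(u_0,\dots,u_n)$ of vertices of $\xi$ that lie in one cluster and whose positions satisfy
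$$y_0\in B_o,\qquad y_0\to y_1\to\dots\to y_n.$$
The vertices of such a sequence are distinct, because $h$ strictly increases along it.

**Lower bound.** By FKG, the added points $u_0,\dots,u_n$ lie in one cluster of $\xi^{u_0,\dots,u_n}$ with probability at least $\prod_i\tau_\lambda(u_{i-1},u_i)$. By (3) and the last part of (G3), for all $x,a,b$,
$$\int\tau_\lambda((x,a),(y,b))\mathbf 1\{x\to y\}\,dy\ge cS_j(a,b).$$
Apply Mecke and integrate the positions in the order $y_n,\dots,y_0$. This gives
$$\mathbb EW_n\ge\lambda^{n+1}c^n\langle1,S_j^n1\rangle.$$

We may assume $S_j\ne0$. The operator $S_j$ is compact and self-adjoint, so it has an eigenfunction $f$ with eigenvalue $\pm\|S_j\|$. The kernel is bounded, so $f$ is bounded, and we normalise it so that $|f|\le1$. Then $\langle1,S_j^n1\rangle\ge|\langle f,S_j^nf\rangle|$. Therefore
$$\mathbb EW_n\ge\lambda\|f\|_2^2\,(c\lambda\|S_j\|)^n.\tag{7}$$

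**Upper bound.** Define
$$k(x,y)=\mathbf 1\{\ell(x,y)\le j+1+2r_0,\ \ h(y)-h(x)\ge j-A-2r_0\}.$$
By (G1), $\int k(x,y)\,dy\le Cj^{m_1}e^j$. The integral in the other variable is much smaller. Apply (3) around $y$, with the first identity in (G3), to get
$$\int k(x,y)\,dx\le Ce^{-j}\int_{\ell(x,y)\le j+1+2r_0}e^{h(y)-h(x)}\,dx\le Cj^{m_1}.$$
So $k^{*n}(o,\cdot)$ has $L^1$ norm at most $(Cj^{m_1}e^j)^n$ and $L^\infty$ norm at most $(Cj^{m_1})^n$. Hence
$$\|k^{*n}(o,\cdot)\|_3\le(Cj^{m_1}e^{j/3})^n.\tag{8}$$

Let $N_x$ be the number of vertices with position in $B_x$. It is Poisson with mean $\lambda$, whatever the mark distribution. Let $E_x$ be the event that some cluster has vertices in both $B_o$ and $B_x$.

Put $x_0=o$. Consider a sequence counted by $W_n$, and any $x_i\in B_{y_i}$ for $1\le i\le n$. By (G2), $k(x_{i-1},x_i)=1$ for every $i$. Each $B_{y_i}$ has volume 1, so
$$W_n\le\int\prod_{i=1}^nk(x_{i-1},x_i)\ \prod_{i=0}^nN_{x_i}\ \mathbf 1_{E_{x_n}}\ dx_1\cdots dx_n.$$
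Where the integrand is non-zero, $h$ increases by more than $2r_0$ at each step. By (G2) the balls $B_{x_i}$ are then disjoint, so the $N_{x_i}$ are independent.

Put $\alpha=(\mathbb EN_o^3)^{1/3}$. Hölder's inequality, first on the probability space and then on $X$, gives
$$\mathbb EW_n\le\alpha^{n+1}\int k^{*n}(o,x)\,\mathbb P(E_x)^{2/3}dx\le\alpha^{n+1}\|k^{*n}(o,\cdot)\|_3\Big(\int\mathbb P(E_x)\,dx\Big)^{2/3}.\tag{9}$$
Each vertex lies in $B_x$ for a set of $x$ of volume 1. So Mecke gives $\int\mathbb P(E_x)\,dx\le\lambda\bar\chi_\lambda<\infty$.

**Comparison.** Combine (7)–(9), take $n$th roots, and let $n\to\infty$. The factors $\|f\|_2$ and $\bar\chi_\lambda$ disappear, leaving
$$\|S_j\|\le C(\alpha/\lambda)j^{m_1}e^{j/3}.$$
Since $\alpha^3=\lambda+3\lambda^2+\lambda^3\le5\lambda^3\Lambda^{-2}$, this proves (5).

Lemma 5 now gives
$$\|T_\lambda\|\le C\sum_{j\ge0}(1+j)^{m_1+m_2}\min\{e^{j/2},\ \Lambda^{-2/3}e^{-j/6}\}.$$
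Splitting the sum at $j=\log(1/\Lambda)$ yields (6). ∎

## 6. Proof of Theorem 1

**Finiteness of $\lambda_c$.** If $\lambda_c=\infty$, then (6) gives $\sup_{\lambda\ge1}\|T_\lambda\|<\infty$. We contradict this by finding $E\subset\mathcal E$ of positive measure such that $\tau_\lambda\to1$ on $(X\times E)^2$ as $\lambda\to\infty$.

For this we may truncate $\varphi$ to a non-zero function of finite range. Then $f_u=\varphi(u,\cdot)\in L^2(\mathbb X)$. By separability, there are $f\ne0$ and a set $E$ of positive measure with $\|f_{(o,a)}-f\|_2\le\|f\|_2/10$ for $a\in E$. The action of $G$ on $L^2$ is strongly continuous. So there is $\varepsilon>0$ such that
$$\langle f_u,f_v\rangle\ge\|f\|_2^2/2$$
whenever $u,v\in X\times E$ have positions within distance $\varepsilon$.

Given any $u,v\in X\times E$, join their positions by a finite chain of overlapping balls of radius $\varepsilon/4$. Split $\eta$ into two independent halves. With probability tending to 1, the first half has a point with mark in $E$ in each ball. Each consecutive pair in the resulting sequence from $u$ to $v$ has a common neighbour in the second half with probability at least $1-e^{-\lambda\|f\|_2^2/4}$. Thus $\tau_\lambda(u,v)\to1$.

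**The gap.** By (1), $T_{\lambda+\varepsilon}$ is bounded whenever $\varepsilon\|T_\lambda\|<1$. Hence, if $T_{\lambda_c}$ is bounded,
$$\lambda_{2\to2}\ge\lambda_c+\|T_{\lambda_c}\|^{-1}.$$
If $\lambda_c>0$, then (6) bounds $\|T_{\lambda_c}\|\ge\|\Phi\|$ and gives the gap in (b), with $m=m_1+m_2$. If $\lambda_c=0$, then $T_{\lambda_c}=\Phi$, so the gap is positive when $\Phi$ is bounded. Conversely, $\|\Phi\|=\infty$ forces $\lambda_{2\to2}=0$.

**The number of infinite clusters.** Let $0<\lambda<\lambda_{2\to2}$. Suppose there are a.s. exactly $k$ infinite clusters, with $1\le k<\infty$. Then $\bar\theta_\lambda>0$. In a ball of volume $v$, let $I$ count the vertices that belong to infinite clusters. The ball contains at least $I^2/k$ ordered connected pairs, including diagonal pairs. By Mecke,
$$(\lambda\bar\theta_\lambda v)^2/k\le\mathbb EI^2/k\le\lambda v+\lambda^2\|T_\lambda\|v.$$
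This fails for large $v$. So the number of infinite clusters is a.s. $0$ or a.s. $\infty$. Thus $\lambda_{2\to2}\le\lambda_u$, and the number is infinite for $\lambda\in(\lambda_c,\lambda_{2\to2})$. ∎

**Remark.** The bound on $\lambda_{2\to2}-\lambda_c$ is optimal up to the logarithm as $\lambda_c\to0$. Take the Boolean model on $\mathbb H^d$ with a large fixed radius $R$. By (1), $\lambda_c\ge ce^{-2(d-1)R}$. At $\lambda=te^{-(d-1)R}$, a given unit ball is covered by one ball of the model with probability at least $1-e^{-ct}$. By FKG, $\tau_\lambda\ge(1-e^{-ct})^{r+1}$ at distance $r$. For a large constant $t$ this makes $T_\lambda$ unbounded. So $\lambda_{2\to2}\le C\sqrt{\lambda_c}$.

## 7. Proof of Theorem 2

After changing $\varphi$ on a null set of pairs of marks, we may assume $D\le M$ everywhere. Constants may now depend on the model. Regard $\chi_\lambda=1+\lambda T_\lambda1$ as a function on $\mathbb X$, and put $\chi^*_\lambda=\sup\chi_\lambda$.

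### 7.1 First bounds

Inequality (1) at $\lambda=0$ gives $\lambda_c\ge1/M$. Lemma 6 gives $\chi^*_\lambda<\infty$ below $\lambda_c$, and the lower bound on $\bar\theta_\lambda$. By (2),
$$\chi_\lambda\le\chi_{\lambda'}+(\lambda-\lambda')T_{\lambda'}\chi_\lambda\qquad(0\le\lambda'<\lambda<\lambda_c).\tag{10}$$
Taking $\lambda'=0$ gives $\chi^*_\lambda\le C_0\bar\chi_\lambda$, where $C_0=1+\lambda_cM$. So all $L^p$ norms of $\chi_\lambda$ are comparable. By (1), $\chi_{\lambda+\varepsilon}$ is bounded if $\varepsilon\chi^*_\lambda<\lambda$. Hence
$$\chi^*_\lambda\ge\lambda/(\lambda_c-\lambda).$$

By (2), $\tau_{\lambda_c}(u,\cdot)\le(I+\lambda_cT_{\lambda_c})\varphi(u,\cdot)$, and we have $\|\varphi(u,\cdot)\|_2^2\le M$. Since $T_{\lambda_c}$ is bounded, Cauchy–Schwarz gives
$$\sup_{u,v}\tau_{\lambda_c}^{*k}(u,v)<\infty\qquad\text{for every }k\ge2.\tag{11}$$
This includes the triangle condition.

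Put $\Gamma=I+\lambda T_\lambda$. Three connected vertices are joined to a branch vertex by paths that meet only there. Paths of length zero are allowed, and correspond to the term $I$. Mecke and BK therefore give the tree-graph inequality of [AN]: for $g\ge0$,
$$\mathbb E_\lambda\Big[|\mathscr C(u)|\sum_{w\in\mathscr C(u)}g(w)\Big]\le\Gamma(\Gamma1\cdot\Gamma g)(u)\le\chi_\lambda^*\,\Gamma^2g(u).\tag{12}$$

### 7.2 The upper bound on the susceptibility

We prove an Aizenman–Newman differential inequality. The diagrams in (11) are finite but need not be small, so we cannot appeal to [CD]. Let $\lambda<\lambda_c$, and omit the subscript on $\chi_\lambda$.

**Step 1: two distinct clusters.** In $\xi^{u,v}$, put
$$Q(u,v)=\mathbb E\big[|\mathscr C(u)|\,|\mathscr C(v)|\,\mathbf 1\{u\not\leftrightarrow v\}\big].$$
Condition on the cluster of $u$ in $\xi^u$ being $F$. Take an independent copy of $\xi^v$, and delete each of its vertices $z$, including $v$, independently with probability $1-q_F(z)$. By the exploration property, the size of the remaining cluster of $v$ has the conditional law of $|\mathscr C(v)|\mathbf 1\{u\not\leftrightarrow v\}$.

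The deletion probability is at most $g_F(z)=\sum_{w\in F}\varphi(w,z)$. The loss in size is at most the original cluster size times the number of deleted vertices in that cluster. By (12), the expected loss is at most $\chi^*\Gamma^2g_F(v)$. Multiplying by $|F|$ and applying (12) again gives
$$Q(u,v)\ge\chi(u)\chi(v)-(\chi^*)^2\nabla(u,v),$$
where $\nabla$ is the kernel of $\Gamma^2\Phi\Gamma^2$. By (11), there is $C_1$, independent of $u$ and $\lambda$, with
$$\int\tau_{\lambda_c}(u,v)\nabla(u,v)\,dv\le C_1.$$

**Step 2: weighting the pairs.** Let $B=B_o\times\mathcal E$. Fix $\lambda'\in(0,\lambda_c)$ so that
$$\frac1{2(\lambda_c-\lambda')}\ge C_0^2(C_1+M+1)+1.$$
From now on, take $\lambda\in(\lambda',\lambda_c)$ so close to $\lambda_c$ that $\bar\chi\ge2\chi^*_{\lambda'}$. Multiply (10) by $\chi$ and integrate over $B$ to obtain
$$\int_B\!\int\tau_{\lambda'}(u,v)\chi(u)\chi(v)\,dv\,du\ge\frac{\bar\chi^2}{2(\lambda_c-\lambda')}.$$

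Let $U\supset B$ be the product of a large ball with $\mathcal E$. Let $\eta'$ be an independent Poisson process of intensity $\lambda'$ in $U$. For $u,v\in U$, let $\sigma(u,v)$ be the probability that they are joined by a path of length at least 2 with interior vertices in $\eta'$. Put $\sigma=0$ otherwise.

We have $\sigma\le\tau_{\lambda'}$. As $U$ grows, $\sigma$ increases to a limit that is at least $\tau_{\lambda'}-\varphi$. So we can fix $U$, independently of $\lambda$, with $\int_B\int(\tau_{\lambda'}-\sigma)\le M+1$. Step 1 now gives
$$\int_B\!\int\sigma(u,v)Q(u,v)\,dv\,du\ge\frac{\bar\chi^2}{2(\lambda_c-\lambda')}-(M+1+C_1)(\chi^*)^2\ge\bar\chi^2.\tag{13}$$

**Step 3: adding points in $U$.** Let $\xi'$ be $\xi$ with the points of $\eta'$ and their edges added. Let $N$ be the number of vertices of $\xi'$ in $U$. Let $Y$ count the ordered pairs of vertices of $\xi$ that are connected in $\xi'$ but not in $\xi$.

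Given $\xi$, two of its vertices $u,v\in U$ in different clusters become connected with probability at least $\sigma(u,v)$. When they do, every pair from their two clusters is counted by $Y$. Each pair arises from at most $N^2$ choices of $u,v$. By Mecke and (13),
$$\mathbb E[N^2Y]\ge\lambda^2\bar\chi^2.$$

A pair counted by $Y$ is joined by a simple path that meets $U$. Keep its initial segment up to the first visit to $U$, and its final segment from the last visit. Condition on the vertices in $U$, and apply Mecke and BK outside $U$. This gives $\mathbb E[Y\mid N]\le N^2(\chi^*)^2$. Hence
$$\mathbb E[N^2Y;N>n_0]\le C_0^2\bar\chi^2\,\mathbb E[N^4;N>n_0].$$
The Poisson variable $N$ has mean bounded uniformly in $\lambda$. So there are $n_0$ and $c>0$, independent of $\lambda$, with
$$\mathbb E[Y;N\le n_0]\ge c\bar\chi^2.\tag{14}$$

**Step 4: pivotal points.** Let $\operatorname{Piv}(u,v,z)$ be the probability that $u,v$ are connected in $\xi^{u,v,z}$ but not in $\xi^{u,v}$. Insert the points of $\eta'$ at independent uniform times in $[0,\lambda']$. Each pair counted by $Y$ becomes connected at one insertion.

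At time $t$, the law of the graph has density at most $(1+t/\lambda)^{n_0}\le2^{n_0}$ with respect to $\mathbb P_\lambda$, on configurations with at most $n_0$ points in $U$. Mecke therefore gives
$$\mathbb E[Y;N\le n_0]\le\lambda^2\lambda'2^{n_0}\int_U\!\iint\operatorname{Piv}(u,v,z)\,du\,dv\,dz.$$
Integrating out $v$ and all marks leaves an isometry-invariant, hence symmetric, function of the positions of $u$ and $z$. So the triple integral equals the measure of $U$ times
$$P=\int_B\!\iint\operatorname{Piv}(u,v,z)\,dz\,dv\,du.$$
By (14), $P\ge c\bar\chi^2$.

Put $f(\lambda)=\int_B\int\tau_\lambda=(\bar\chi_\lambda-1)/\lambda$. Increase the intensity by $\varepsilon$, and consider the event that exactly one new point falls in a given bounded region. Letting $\varepsilon\downarrow0$ and then enlarging the region gives
$$\liminf_{\varepsilon\downarrow0}\frac{\tau_{\lambda+\varepsilon}(u,v)-\tau_\lambda(u,v)}{\varepsilon}\ge\int\operatorname{Piv}(u,v,z)\,dz.$$
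By Fatou's lemma, $f'\ge P\ge cf^2$ almost everywhere in a left neighbourhood of $\lambda_c$. The function $-1/f$ is non-decreasing, so
$$\frac1{f(\lambda)}\ge\int_\lambda^{\lambda_c}\frac{f'}{f^2}\ge c(\lambda_c-\lambda).$$
Together with Section 7.1, this proves $\|\chi_\lambda\|_p\asymp(\lambda_c-\lambda)^{-1}$.

### 7.3 The other exponents

**Upper bounds.** We use the relative entropy method of [DM, H4]. For large $n$, put $\lambda_\pm=\lambda_c\pm n^{-1/2}$. Explore $\mathscr C(u)$ by revealing the undiscovered neighbours of one vertex at a time, for at most $n$ steps. The record determines whether $|\mathscr C(u)|\ge n$.

At intensity $t$, each step reveals a Poisson process whose intensity is $t$ times a history-dependent measure of mass at most $M$. By the chain rule, the relative entropy of the record at $\lambda_-$ with respect to that at $\lambda_+$ is at most
$$M\chi^*_{\lambda_-}\Big(\lambda_-\log\frac{\lambda_-}{\lambda_+}+\lambda_+-\lambda_-\Big)\le M\chi^*_{\lambda_-}\frac{(\lambda_+-\lambda_-)^2}{\lambda_+}\le Cn^{-1/2}.$$
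For probability measures $P_1,P_2$, relative entropy dominates $\int(\sqrt{dP_1}-\sqrt{dP_2})^2$. It therefore dominates $(\sqrt{P_1(E)}-\sqrt{P_2(E)})^2$ for every event $E$. With Markov's inequality this gives, uniformly in $u$,
$$\mathbb P_{\lambda_+}(|\mathscr C(u)|\ge n)\le2\chi^*_{\lambda_-}/n+Cn^{-1/2}\le Cn^{-1/2}.\tag{15}$$
By monotonicity in $\lambda$, this proves the upper bounds on both $\theta_\lambda$ and the critical tail.

**Lower bound on the tail.** Give the root a $\mathcal P$-distributed mark. By (15), $\mathbb E_\lambda[|\mathscr C|;|\mathscr C|<n]\le C_2\sqrt n$ for $\lambda\le\lambda_c$. Take $\lambda=\lambda_c-\varepsilon n^{-1/2}$, with $\varepsilon$ fixed and small enough that $\bar\chi_\lambda\ge2C_2\sqrt n$. By (12), $\mathbb E_\lambda|\mathscr C|^2\le(\chi_\lambda^*)^3$. Cauchy–Schwarz gives
$$\mathbb P_{\lambda_c}(|\mathscr C|\ge n)\ge\mathbb P_{\lambda}(|\mathscr C|\ge n)\ge\frac{(\bar\chi_\lambda/2)^2}{(\chi^*_\lambda)^3}\ge cn^{-1/2}.$$
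This proves the estimate in every $L^p$ norm.

**Individual marks.** Put $p_n(a)=\sqrt n\,\mathbb P_{\lambda_c}(|\mathscr C(o,a)|\ge n)$. Let $W$ count the neighbours of $(o,a)$ whose cluster in $\xi$ has at least $n$ vertices. By Mecke, $\mathbb EW=\lambda_cn^{-1/2}Dp_n(a)$.

The cluster of $z$ in $\xi^{z,z'}$ is contained in $\mathscr C(z)\cup\mathscr C(z')$. So Mecke and (15) give $\mathbb EW^2\le Cn^{-1/2}$. The second moment inequality yields $p_n\ge c(Dp_n)^2$.

Since $D(g^2)\ge(Dg)^2/M$, iteration gives $p_n\ge c_k(D^kp_n)^{2^k}$. If $D^{(k)}$ is bounded below, then $D^kp_n\ge c\bar p_n\ge c'$ almost everywhere. This completes the proof. ∎

## 8. Dickson's assumptions and the proof of Theorem 3

Let $X=\mathbb H^d$, and write $\tilde\varphi=\tilde\tau_0$. Polar coordinates give
$$\tilde\varphi(a,b)\le C\int_0^\infty\varphi(r;a,b)\,re^{(d-1)r/2}\,dr.$$
The integrability conditions in Assumptions F and S say that the right side is the kernel of a bounded operator on $L^2(\mathcal E)$. By Lemma 5, they imply that the adjacency operator is bounded.

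In the volume variable $v=V(r)$,
$$\tilde\varphi(a,b)\asymp\int_0^\infty\varphi(V^{-1}(v);a,b)\frac{\log(e+v)}{\sqrt{1+v}}\,dv.\tag{16}$$
Volume-linear stretching replaces $v$ by $v/L$ inside $\varphi$. This changes (16) by at most a factor depending on $L$. So Assumption S gives $\|\Phi_L\|<\infty$ for every $L>0$.

### Weight-dependent models

Substitute $v=\kappa(a,b)w$ in (16), and use $\log(e+\kappa w)\le2\log(e+\kappa)\log(e+w)$. This gives
$$\tilde\varphi\le C\sqrt\kappa\,\log(e+\kappa)\int_0^\infty\rho(V^{-1}(w))\frac{\log(e+w)}{\sqrt w}\,dw.$$
The integral is finite by the hypothesis on $\rho$. The Hilbert–Schmidt bound gives $\|\Phi\|^2\le C\iint\kappa\log^2(e+\kappa)$. When $\zeta<1$, each of the five kernels belongs to $L^p((0,1)^2)$ for some $p>1$. So $\Phi$ is bounded, and Theorem 1 applies.

Now let $\zeta\ge1$. For fixed $b$, each of the first four kernels satisfies $\kappa(a,b)\ge c_ba^{-\zeta}$ for $a<b$. Also, $\rho$ is bounded below near 0. Fix two points of $\mathbb X$. For small $a$, there is then a region of volume at least $ca^{-\zeta}$ in which a vertex of mark $a$ is adjacent to both with probability at least $c$. Since $\int_0^\varepsilon a^{-\zeta}da=\infty$, the two points a.s. have a common neighbour. By Mecke, the graph is a.s. connected for every $\lambda>0$, so $\lambda_u=0$.

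### The Boolean model

If $\mathbb Ee^{(d-1)R}=\infty$, the balls cover $\mathbb H^d$ and $\lambda_c=\lambda_u=0$ [Di]. Suppose the expectation is finite. By Theorem 1, it suffices to prove $\lambda_u>0$. We project the balls to the boundary and use a renormalisation in the style of Gouéré [Go].

Put $k=d-1$, and use the upper half-space $\mathbb R^k\times(0,\infty)$, with volume $t^{-k-1}dz\,dt$. The hyperbolic ball with centre $(z,t)$ and radius $a$ is a Euclidean ball of radius $s=t\sinh a$. Call its vertical projection $B(z,s)\subset\mathbb R^k$ its *shadow*. The shadows form a Poisson process of intensity
$$\lambda\,\mathbb E[\sinh^kR]\ s^{-k-1}dz\,ds,$$
which is invariant under translations and dilations. Below, constants may depend on the law of $R$ but not on $\lambda$.

Let $p(\varepsilon)$ be the probability that the shadows with radii in $[\varepsilon,1/10]$ cover a curve from $\{|z|=1\}$ to $\{|z|=2\}$. This event depends only on shadows with centres in $\{|z|\le3\}$. Except with probability at most $C\lambda$, none of those has radius in $(1/100,1/10]$.

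Cover each of the two spheres by boundedly many balls of radius $1/10$ centred on it. A crossing that uses only radii at most $1/100$ produces two crossings at one tenth of the scale, around one centre on each sphere. The two centres are at least distance 1 apart, so these two events are independent. Therefore
$$p(\varepsilon)\le C\lambda+Cp(10\varepsilon)^2.$$
We have $p(\varepsilon)=0$ for $\varepsilon>1/10$. If $4C^2\lambda\le1$, induction gives $p(\varepsilon)\le2C\lambda$ for all $\varepsilon$. So, with probability at least $1-2C\lambda$, no finite family of shadows of radius at most $1/10$ crosses the annulus.

Define
$$\mathcal Z=\{|z|\le2,\ t\le1\},\qquad \mathcal Q=\{|z|\le3,\ 1/10\le t\le2\}.$$
The set $\mathcal Q$ is compact, so the expected number of balls meeting it is at most $C\lambda\,\mathbb Ee^{kR}$.

A ball of Euclidean radius greater than $1/10$ that meets $\mathcal Z$ also meets $\mathcal Q$. Indeed, it contains a ball of Euclidean radius $1/10$ that meets $\mathcal Z$, and the Euclidean centre of that ball lies in $\mathcal Q$.

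For small $\lambda$, there is thus a positive probability that no ball meets $\mathcal Q$ and that no crossing by small shadows exists. On this event, no chain of balls leads from $\{|z|<1,\ t<1\}$ out of $\mathcal Z$. It cannot leave through the top, which lies in $\mathcal Q$. Leaving through the side would produce a crossing by small shadows.

Both $\{|z|<1,\ t<1\}$ and the complement of $\mathcal Z$ contain arbitrarily large hyperbolic balls. If infinite clusters exist, then by invariance each of these regions a.s. contains a vertex of one. On the event above, those vertices lie in different clusters. By ergodicity, uniqueness has probability zero for all small $\lambda$. Hence $\lambda_u>0$. ∎
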